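# A one-page proof that Boosted Suggested Matching beats 1 − 1/e

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Li and Wu proved that their Boosted Suggested Matching algorithm is 0.6342-competitive for online matching with known i.i.d. edge arrivals and integral rates, and 0.6383-competitive if the type graph has a perfect matching. We prove both statements with one elementary counting argument. If the algorithm switches to Greedy after three quarters of the rounds, its ratio is at least $1-1/e+1/(8e^3)>0.6383$ on every type graph, of every size. Neither the algorithm nor the proof needs a linear program.

## 1. Introduction

### The model and the algorithm

A *type graph* $G=(V,E)$ with $m\ge1$ edges is known in advance. It need not be bipartite, and it may have parallel edges. In each of $m$ rounds, an independent, uniformly random edge of $E$ arrives. As in [1], this covers all integral arrival rates: a type of rate $r$ is represented by $r$ parallel edges.

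An edge is *free* if both its endpoints are currently unmatched. An online algorithm may accept the arriving edge only if it is free, and must decide immediately and irrevocably. Let $\mathrm{ALG}$ be the number of accepted edges, and let $\mathrm{OPT}$ be the size of a maximum matching among the edges that arrive. The algorithm is $\alpha$-*competitive* if $\mathbb E[\mathrm{ALG}]\ge\alpha\,\mathbb E[\mathrm{OPT}]$.

> **Boosted Suggested Matching** with parameter $\rho\in[0,1]$ (from [1]). Fix a maximum matching $M$ of $G$.
>
> - In a round $k\le\rho m$, accept the arriving edge if it is free and belongs to $M$.
> - In a round $k>\rho m$, accept the arriving edge if it is free.

### Previous results

Feng, Li and Wu [1] introduced this model as an edge-arrival analogue of the online stochastic matching problem of Feldman, Mehta, Mirrokni and Muthukrishnan [2]. They showed that Greedy ($\rho=0$) has ratio $1/2$, that Suggested Matching ($\rho=1$) has ratio $1-1/e\approx0.6321$, and that no algorithm exceeds $0.845$.

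Their main theorem says that Boosted Suggested Matching, with a suitable $\rho$, is $0.6342$-competitive. The ratio improves to $0.6383$ if $G$ has a perfect matching. They assume that $m$ and $|M|$ are large, and they choose $\rho$ by solving a version of the Natural LP of Huang and Shu [3]. Their proof combines:

- that LP, with convexity estimates for the number of free edges;
- an alternating-path comparison of two runs of Greedy;
- a numerically solved differential equation, for graphs with a perfect matching;
- a separate optimization and a concentration argument, for general graphs.

I know of no other proof and no better ratio in this model. The later ratio $0.5445$ of Feng, Li and Yang [4] concerns a different model, in which the edges of an unknown graph arrive in random order.

### What is new

**Theorem 1.** *For every type graph and every choice of the maximum matching $M$, Boosted Suggested Matching with $\rho=3/4$ satisfies*
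$$
\mathbb E[\mathrm{ALG}]\ \ge\ \Big(1-\frac1e+\frac1{8e^3}\Big)\,\mathbb E[\mathrm{OPT}].
$$
*The constant equals $0.63834\ldots$*

This gives both guarantees of [1] with one fixed parameter. It assumes neither a perfect matching nor a large instance. The proof, all of which is in Section 2, uses no outside result and none of the four ingredients above.

The idea is to count only the accepted edges outside $M$, and to compare them with one maximum matching $N$ of $E\setminus M$. If $N$ is small, then the offline optimum gains little from edges outside $M$. If $N$ is large, then the algorithm accepts many edges outside $M$, and each brings an expected net gain of at least $1/2$.

The broad dichotomy (a small optimum, or many usable edges late in the process) comes from [1]. The use of a second, edge-disjoint matching goes back to [2], where it guides the algorithm. Here $N$ appears only in the analysis.

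The appendix is not needed for Theorem 1. It shows that the method also covers the particular values of $\rho$ used in [1], and that it gives $0.646$ for large $m$.

## 2. Proof of Theorem 1

Two edges *touch* if they share an endpoint; in particular, an edge touches itself. We repeatedly use the fact that **an edge touches at most two edges of any matching**. We use the following notation.

- $q=(1-1/m)^m\le1/e$ is the probability that a given edge never arrives.
- $A$ is the number of distinct edges of $M$ that arrive, and $a=\mathbb E[A]=(1-q)|M|$.
- $N$ is a maximum matching of the graph $(V,E\setminus M)$.
- An *extra edge* is an accepted edge outside $M$, and $b_k$ is the expected number of extra edges after $k$ rounds. Thus $b_k=0$ for $k\le 3m/4$.

### Step 1. Two bounds on the optimum

Clearly $\mathrm{OPT}\le|M|$. Also $\mathrm{OPT}\le A+|N|$, because a matching of arrived edges has at most $A$ edges in $M$ and at most $|N|$ edges outside $M$. Taking expectations,
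$$
a\ \ge\ (1-q)\,\mathbb E[\mathrm{OPT}]
\qquad\text{and}\qquad
a+|N|\ \ge\ \mathbb E[\mathrm{OPT}]. \tag{1}
$$

### Step 2. Each extra edge gains at least one half

Let $L$ be the number of edges of $M$ that arrive but are never accepted. Then $\mathbb E[\mathrm{ALG}]=a-\mathbb E[L]+b_m$. Each edge counted by $L$ was blocked, on its first arrival, by an earlier extra edge. Charge it to such an extra edge.

Condition on the first $k$ rounds, and suppose that round $k$ accepted an extra edge. This edge touches at most two edges of $M$. Fewer than $m/4$ rounds remain, so each of those edges arrives later with probability at most $1/4$. The expected charge to the extra edge is therefore at most $1/2$. Summing over rounds gives $\mathbb E[L]\le b_m/2$, so
$$
\mathbb E[\mathrm{ALG}]\ \ge\ a+\tfrac12\,b_m. \tag{2}
$$

If $m\le2$, then $q\le1/4$, and (1) and (2) already give the ratio $3/4$. From now on assume $m\ge3$, and put $\beta=1-2/m>0$.

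### Step 3. There are many extra edges

Fix $k$ with $\lfloor3m/4\rfloor\le k<m$, and consider the state after $k$ rounds. Call an edge *clear* if no edge of $M$ touching it has arrived. A clear edge is free unless it touches an extra edge.

Each edge of $N$ touches at most two edges of $M$, so it is clear with probability at least $\beta^k$. Each extra edge touches at most two edges of $N$. Hence the expected number of free edges of $N$ is at least $\beta^k|N|-2b_k$.

In round $k+1$, each free edge of $N$ arrives with probability $1/m$, and if it arrives it becomes an extra edge. Therefore
$$
b_{k+1}\ \ge\ b_k+\frac{\beta^k|N|-2b_k}{m}\ =\ \beta\,b_k+\frac{\beta^k|N|}{m}.
$$
Dividing by $\beta^k$ shows that $b_k/\beta^{k-1}$ grows by at least $|N|/m$ in each greedy round. It starts at $0$, and there are at least $m/4$ greedy rounds. Thus
$$
b_m\ \ge\ \tfrac14\,\beta^{m-1}|N|\ \ge\ \tfrac14\,q^2|N|. \tag{3}
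$$

The last step compares two quantities that both tend to $e^{-2}$. It holds for every $m\ge3$, by Bernoulli's inequality and $m^2(m-2)\ge(m-1)^3$:
$$
\frac{\beta^{m-1}}{(1-1/m)^{2m-2}}
=\Big(1-\frac1{(m-1)^2}\Big)^{m-1}
\ \ge\ 1-\frac1{m-1}\ \ge\ \Big(1-\frac1m\Big)^2 .
$$

### Conclusion

Put $c=q^2/8$. By (2), (3) and then (1),
$$
\mathbb E[\mathrm{ALG}]\ \ge\ a+c|N|\ =\ (1-c)\,a+c\,(a+|N|)\ \ge\ \Big(1-q+\frac{q^3}{8}\Big)\,\mathbb E[\mathrm{OPT}].
$$
The coefficient is decreasing in $q\in[0,1]$, and $q\le1/e$. This proves Theorem 1. ∎

## Appendix. Other switching times

The tuning in [1] uses $\rho=0.98$ for general graphs and $\rho=0.95$ for graphs with a perfect matching, unless an LP test selects $\rho=1$. To cover these exact choices, we run the same three steps with $N$ replaced by a fractional matching.

**Proposition 2.** *Fix $\rho\in[3/4,1]$ and put $\tau=1-\rho$. As $m\to\infty$, uniformly over type graphs, Boosted Suggested Matching has ratio at least*
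$$
1-\frac1e+\frac{2}{3e^3}\,(1-2\tau)\,(1-e^{-6\tau})-o(1).
$$
*For large $m$, this exceeds $0.6357$ at $\rho=0.98$, exceeds $0.6398$ at $\rho=0.95$, and exceeds $0.646$ at $\rho=0.8$.*

*Proof.* Keep the notation of Section 2 and let $m$ be large. Put $D=\mathbb E[\mathrm{OPT}]-a$, which is nonnegative because $\mathrm{OPT}\ge A$.

For each arrival sequence, fix a maximum matching of the arrived edges, and let $x_f$ be the probability that it contains $f$. Then $\sum_f x_f=\mathbb E[\mathrm{OPT}]$, the values at any vertex sum to at most $1$, and $x_f\le1-q\le3/4$. For $f\notin M$, put $y_f=\min(x_f,1/4)$, so that $x_f\le3y_f$.

Let $E_i$ be the set of edges outside $M$ with exactly $i$ endpoints covered by $M$. Since $M$ is maximum, $E\setminus M=E_1\cup E_2$.

*Step 1.* Let $v$ be an endpoint of $g\in M$, and let $S$ be the set of edges $f\ne g$ at $v$ with $x_f>1/4$. The probability that a given $f\neq g$ arrives and $g$ does not is $q-\beta^m$, which tends to $e^{-1}-e^{-2}<1/4$. A matching contains at most one edge at $v$. So, as in the constraints of the Natural LP [3],
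$$
x_g+\sum_{f\in S}x_f\ \le\ \Pr[\text{some edge of }S\cup\{g\}\text{ arrives}]\ \le\ 1-q+\frac{|S|}4 .
$$
Equivalently, $x_g+\sum_{f\ni v,\,f\ne g}(x_f-y_f)\le1-q$. Sum this over the $2|M|$ choices of $v$, halve, and subtract from $\sum_f x_f$. The result is
$$
D\ \le\ \sum_{f\in E_2}y_f+\sum_{f\in E_1}\frac{x_f+y_f}2\ \le\ \sum_{f\in E_2}y_f+2\sum_{f\in E_1}y_f. \tag{4}
$$

*Step 2.* With $\tau$ in place of $1/4$, the charging argument gives $\mathbb E[\mathrm{ALG}]\ge a+(1-2\tau)b_m$.

*Step 3.* Let $\lfloor\rho m\rfloor\le k<m$. An edge of $E_2$ is clear with probability at least $\beta^k$. An edge of $E_1$ is clear with probability $(1-1/m)^k$. This is at most $1/2$ for large $m$, since $e^{-3/4}<1/2$, and hence it is at least $2(1-1/m)^{2k}\ge2\beta^k$.

By (4), the clear edges outside $M$ have expected total $y$-weight at least $\beta^kD$. Each extra edge touches edges of total weight at most $2$. Since $y_f\le1/4$, the number of free edges outside $M$ is at least four times their weight. Therefore
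$$
b_{k+1}\ \ge\ b_k+\frac4m\big(\beta^kD-2b_k\big).
$$
Unrolling this recurrence gives $b_m\ge\gamma D$, where
$$
\gamma=\frac4m\sum_{k=\lfloor\rho m\rfloor}^{m-1}\beta^k\Big(1-\frac8m\Big)^{m-1-k}
\ \longrightarrow\ 4\int_\rho^1e^{-2t-8(1-t)}\,dt=\frac{2\,(1-e^{-6\tau})}{3e^2}.
$$
Finally, put $c=(1-2\tau)\gamma\in[0,1]$. By (1),
$$
\mathbb E[\mathrm{ALG}]\ \ge\ a+cD\ =\ (1-c)\,a+c\,\mathbb E[\mathrm{OPT}]\ \ge\ (1-q+qc)\,\mathbb E[\mathrm{OPT}].
$$
Since $q\to1/e$, the proposition follows. ∎

**The branch $\rho=1$.** In [1], this branch is taken when the Natural LP has value below $(1-\varepsilon)|M|$, with $\varepsilon=0.0034$ for general graphs and $\varepsilon=0.01$ for graphs with a perfect matching. That LP maximizes $\sum_f z_f$ over $z\ge0$, subject to $\sum_{f\in S}z_f\le1-e^{-|S|}$ for every set $S$ of edges at a common vertex.

Our vector $x$ satisfies $\sum_{f\in S}x_f\le1-(1-|S|/m)^m=(1+o(1))(1-e^{-|S|})$, uniformly over these sets. So in this branch $\mathbb E[\mathrm{OPT}]\le(1-\varepsilon+o(1))|M|$, while $\mathbb E[\mathrm{ALG}]=a\ge(1-1/e)|M|$. For large $m$, the ratio exceeds $0.6342$ and $0.6383$, respectively. Both guarantees therefore also hold under the original tuning.
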